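\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\cyl}{\mathfrak{c}}
\newcommand{\hq}{\mathfrak{q}}
\newcommand{\hr}{h_{\mathrm{rat}}}
\newcommand{\hb}{h_{\mathrm{br}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{df}{Definition}
\newtheorem{cor}{Corollary}

\title{Pointwise regularity of the generalized Brjuno functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jaffard and Martin proved that the $p$-exponent of the Brjuno function at $x$ is $1/\tau(x)$, where $\tau$ is the irrationality exponent. We compute the $p$-exponent at every point for the whole family of generalized Brjuno functions: any $\al$-continued fraction, any weight $\nu>0$, a logarithmic singularity or a power $t^{-s}$, and any $p$ for which the function is locally in $L^p$. It is the minimum of $(\nu+2s)/\tau(x)-s$ and of a second term, which measures the approximation of $x$ by the preimages of $\al$. The multifractal spectrum follows. This answers two questions of Jaffard and Martin, and disproves the formula which they expected for power singularities.
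\end{abstract}

\maketitle

{\small {\em Keywords:} Brjuno function, $\al$-continued fractions, irrationality exponent, $p$-exponent, multifractal spectrum.}

\section{Introduction}\label{sec:intro}

Let $\al\in[0,1]$. Nakada's algorithm \cite{Na} associates with an irrational number $x$ the points $\xi_k\in[\al-1,\al)$ determined by
\[
\xi_0\equiv x,\qquad \xi_{k+1}\equiv 1/|\xi_k| \pmod 1 .
\]
Put $u_0(t)=\log(1/t)$, and $u_s(t)=t^{-s}$ for $s>0$. The {\em generalized Brjuno function} of weight $\nu>0$ is the $1$-periodic function
\begin{equation}\label{defB}
B_{\al,\nu,s}(x)=\sum_{k=0}^\infty|\xi_0\cdots\xi_{k-1}|^\nu\,u_s(|\xi_k|).
\end{equation}
We write $B_\al=B_{\al,1,0}$. For $\al<1/2$ some authors use the reflection $x\mapsto B_{\al,\nu,s}(-x)$ instead.

The functions $B_1$ and $B_{1/2}$ come from Yoccoz's work on the linearization of holomorphic germs \cite{Yo}. Marmi, Moussa and Yoccoz \cite{MMY} studied $B_\al$ for $\al\ge1/2$, and proved that $B_1-B_{1/2}$ is $1/2$-H\"older. Luzzi, Marmi, Nakada and Natsui \cite{LMNN} considered all $\al$ and general singularities; they showed that, in weight $1$, changing $\al>0$ adds a bounded function. Other weights are studied in \cite{LMPS,LM}, partly because of their links with modular forms. Further work deals with minima \cite{BCM}, with the $BMO$ property of the alternating series \cite{BCL}, and with analogues for other expanding maps \cite{MS}.

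Our subject is the regularity of \eqref{defB} at a given point. As these functions are unbounded on every interval, we measure it in the sense of Calder\'on and Zygmund \cite{CZ}.

\begin{df}
Let $1\le p<\infty$ and $f\in L^p_{loc}(\R)$. The $p$-exponent $h^p_f(x)$ is the supremum of the $\gamma\ge-1/p$ for which there is a polynomial $P$ of degree less than $\gamma$ (zero if $\gamma\le0$) such that
\[
\Big(\frac1{2\rho}\int_{x-\rho}^{x+\rho}|f-P|^p\Big)^{1/p}=O(\rho^\gamma)\qquad(\rho\to0).
\]
\end{df}

Let $\tau(x)$ be the supremum of the $t$ such that $|x-a/q|\le q^{-t}$ for infinitely many pairs $(a,q)$; thus $\tau\ge2$, and $\tau=\infty$ on $\Q$. Building on estimates of Balazard and Martin \cite{BM}, Jaffard and Martin \cite{JM} proved that
\begin{equation}\label{JMformula}
h^p_{B_1}(x)=1/\tau(x).
\end{equation}
They asked whether this remains true for $B_\al$, and observed that the H\"older estimate of \cite{MMY} essentially settles the case $\al=1/2$. They also suggested that the exponent of $B_{1,1,s}$ should be $1/\tau(x)-s$.

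We determine the exponent of \eqref{defB} for
\begin{equation}\label{range}
0\le\al\le1,\quad \nu>0,\quad 0\le s<1,\quad 1\le p<1/s,\qquad s=0\ \text{ if }\ \al=0 .
\end{equation}
This is the full range: if $ps\ge1$, or if $\al=0<s$, the function is not in $L^p_{loc}$ (for the second case see \eqref{block} below). The answer involves a second approximation exponent. A rational number is a point whose orbit reaches $0$, and its denominator is then $|\xi_0\cdots\xi_{k-1}|^{-1}$. We replace $0$ by the endpoint of the interval.

\begin{df}\label{dfbreak}
Let $\al$ be irrational. A number $b$ is a {\em break point} if $\xi_k(b)=\al-1$ for some $k$. Its {\em height} is $\hq(b)=|\xi_0\cdots\xi_{k-1}|^{-1}$, for the least such $k$. We set $\tau_\al(x)=\infty$ if $x$ is a break point, and otherwise
\[
\tau_\al(x)=\sup\big(\{2\}\cup\{t:\ |x-b|\le\hq(b)^{-t}\text{ for infinitely many break points }b\}\big).
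\]
\end{df}

The effect of the break points depends on one integer $j$, which we now define. Let $X=(0,1)\setminus\Q$ and let $A(x)=\{1/x\}$ be the Gauss map. For $x=[0;a_1,a_2,\dots]\in X$, put $x_n=A^nx$, $\beta_n=x_0\cdots x_n$, $\beta_{-1}=1$, and
\begin{gather}
\eta_0=0,\qquad \eta_{n+1}=(1-\eta_n)\,1_{\{x_n\ge\al\}},\qquad e_n=\beta_{n-1}^\nu\Lambda_{a_n}(x_n),\label{defeta}\\
\Lambda_a(z)=(a+z)^\nu u_s\Big(\frac1{a+z}\Big)+u_s(z)-\sum_{i=1}^a(i+z)^\nu u_s\Big(\frac{i-1+z}{i+z}\Big).\label{defL}
\end{gather}
We shall see that $B_{1,\nu,s}-B_{\al,\nu,s}=\sum_{n\ge1}\eta_ne_n$ for $\al>0$. If $\al$ is irrational, the termwise derivatives of this series have the jumps
\begin{equation}\label{defJ}
J_i=\sum_{n\ge1}c_n\,e_n^{(i)}(\al),\qquad c_n=\eta_n(\al^+)-\eta_n(\al^-),
\end{equation}
at $\al$. These sums converge for the integers $0\le i<\nu/2$ (Lemma \ref{lemjet}). We denote by $j$ the least such $i$ with $J_i\ne0$. If there is none, or if $\al$ is rational, we set $j=\infty$.

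\begin{thm}\label{thmmain}
Assume \eqref{range}, and let $F=B_{\al,\nu,s}$. For every $x\in\R$,
\[
h^p_F(x)=\min\big(\hr(x),\hb(x)\big),
\]
where
\[
\hr(x)=\frac{\nu+2s}{\tau(x)}-s,\qquad
\hb(x)=\begin{cases} j+\dfrac{\nu-2j}{\tau_\al(x)}&\text{if }j<\infty,\\[2mm] +\infty&\text{if }j=\infty.\end{cases}
\]
\end{thm}

{\bf Remarks:}
\begin{itemize}
\item The case $(\al,\nu,s)=(1,1,0)$ is \eqref{JMformula}, which is not used in the proof.
\item The exponent of $B_{1,1,s}$ is $(1+2s)/\tau(x)-s$. For $s>0$ it differs from the value expected in \cite{JM} at every point where $\tau$ is finite.
\item The second term cannot be omitted. For each $(\nu,s)$ and almost every $\al$, one has $j=0$, and $\hb<\hr$ on a set of Hausdorff dimension $1$ (Section \ref{sec:size}).
\end{itemize}

Although the exponent depends on $\al$, the {\em $p$-spectrum} $\mathcal D^p_F(H)=\dim\{x:h^p_F(x)=H\}$ does not. Here $\dim$ is the Hausdorff dimension, and $\dim\emptyset=-\infty$.

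\begin{cor}\label{corspec}
Under the same assumptions, $h^p_F=\nu/2$ almost everywhere, and
\[
\mathcal D^p_F(H)=\begin{cases}\dfrac{2(H+s)}{\nu+2s}&\text{if }-s\le H\le\nu/2,\\[2mm] -\infty&\text{otherwise.}\end{cases}
\]
The same holds in restriction to any nonempty open interval.
\end{cor}

For $B_\al$ the condition $j=\infty$ can be solved by hand, and Theorem \ref{thmmain} takes the following form. Let $z_0$ and $w_0$ be the unique roots in $(0,1/2)$ of
\begin{equation}\label{roots}
z^z(1+z)=1,\qquad w^w(1+w)(2+w)^{3+w}=(3+w)^{2+w},
\end{equation}
and put $\al_*=\frac{2+w_0}{5+2w_0}\approx0.4135$ and $\al^*=\frac{1+z_0}{2+z_0}\approx0.5895$.

\begin{cor}\label{corclass}
Let $\al\in[0,1]$ and $1\le p<\infty$. If $\al\in\Q\cup\{\al_*,\al^*\}$, then $h^p_{B_\al}=1/\tau$ everywhere. For every other $\al$,
\[
h^p_{B_\al}(x)=\frac1{\max(\tau(x),\tau_\al(x))},
\]
and this is smaller than $1/\tau(x)$ on a set of Hausdorff dimension $1$.
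\end{cor}

Two ideas of the proof come from \cite{BM,JM}: the series is cut at the last cylinder which contains the interval under study, and irregularity is detected at nearby rationals. The additional difficulty is that break points may cluster, near one another or near a rational, so that singularities might cancel. We exclude this by counting: only $O(\log(1/\rho))$ break points matter in an interval of length $\rho$.

Section \ref{sec:proof} contains the proofs of Theorem \ref{thmmain} and Corollary \ref{corspec}. Section \ref{sec:size} deals with the set where $\hb<\hr$, and Section \ref{sec:class} with Corollary \ref{corclass}. Section \ref{sec:conclu} lists some remaining questions.

\section{Determination of the $p$-exponent of $B_{\al,\nu,s}$}\label{sec:proof}

We write $F=B_{\al,\nu,s}$ and $u=u_s$. We fix $\sigma\in(s,1/p)$ and an integer $N>\nu$. Constants may depend on all these parameters and on the point $x$ under study. Let $I_\rho=(x-\rho,x+\rho)$, and for an interval $I$ let
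\[
\omega_p(f,I)=\inf_{\deg P<N}\Big(\frac1{|I|}\int_I|f-P|^p\Big)^{1/p}.
\]
Note that $|I|\,\omega_1(f,I)$ increases with $I$. The next lemma is classical \cite{Ca}.

\begin{lem}\label{lemcamp}
Let $-1/p<\gamma<N$. If $h^p_f(x)>\gamma$, then $\omega_1(f,I_\rho)=O(\rho^\gamma)$. If $\omega_p(f,I_\rho)=O(\rho^\gamma)$, then $h^p_f(x)\ge\gamma$.
\end{lem}

\begin{proof}
The first claim follows from H\"older's inequality. For the second we may assume that $\gamma$ is not an integer. If $P_\rho$ realizes $\omega_p(f,I_\rho)$, the coefficient of $(y-x)^i$ in $P_\rho-P_{\rho/2}$ is $O(\rho^{\gamma-i})$. Sum over dyadic $\rho$. The coefficients of $P_\rho$ of order $i<\gamma$ converge with error $O(\rho^{\gamma-i})$, and the others are $O(\rho^{\gamma-i})$. The limits define the required polynomial.
\end{proof}

\subsection{Reduction to the Gauss map}

Let $p_n/q_n$ be the regular convergents of $x\in X$. The {\em cylinder} $\cyl_n(x)$ is the open interval with endpoints $p_n/q_n$ and $(p_n+p_{n-1})/(q_n+q_{n-1})$. Its length is at most $q_n^{-2}$. We have $q_{k+2}\ge2q_k$ and, for $y\in\cyl_n(x)$ and $k\le n$,
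\begin{equation}\label{cf}
\beta_k(y)=(-1)^k(q_ky-p_k),\quad y_k=\frac{\beta_k}{\beta_{k-1}},\quad \frac{dy_k}{dy}=\frac{(-1)^k}{\beta_{k-1}^2},\quad \frac1{2q_k}\le\beta_{k-1}\le\frac1{q_k}.
\end{equation}
The first two formulas extend $\beta_k$ and $y_k$ to complex $y$. In particular $\eta_k$ and $e_k$ are defined on the whole cylinder, and $e_k$ is analytic there.

Let $\Sigma=\{0<|z|<2,\ |\arg z|<\pi/4\}$. Since $u(z)-(1+z)^\nu u(z/(1+z))=O(|z|^{1-\sigma})$, each $\Lambda_a$ is holomorphic in $\Sigma$ and equal there to a constant plus $O(|z|^{1-\sigma})$.

The following lemma rests on the known way of deriving $\al$-expansions from regular ones by insertions and singularizations, see \cite{LR}. For $\al=0$ a similar grouping of terms is used in \cite{LM}.

\begin{lem}\label{lemred}
For almost every $x\in X$,
\begin{equation}\label{series}
F(x)=\sum_{n\ge0}\beta_{n-1}^\nu\,U_n(x_n).
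\end{equation}
If $\al>0$, then $U_n=u-\eta_n\Lambda_{a_n}$. If $\al=0$, then $U_n$ depends only on the parity of $n$. In both cases the $U_n$ belong to a finite family $\mathcal U$ of functions which are holomorphic and $O(1+|u(|z|)|)$ in $\Sigma$. For odd $n$, the difference $U_n(t)-u(t)$ is a constant plus $O(t^{1-\sigma})$ on $(0,1)$.
\end{lem}

\begin{proof}
Suppose that $\xi_k\equiv y\in X$, and write $1/y=a+z$ with $z=Ay$. If $y<\al$, then $\xi_k=y$ and $\xi_{k+1}\equiv Ay$. If $y\ge\al$, an induction gives
\[
\xi_{k+i}=\frac1{a-i+z}-1\quad(0\le i<a),\qquad \xi_{k+a}\equiv A^2y,\qquad |\xi_k\cdots\xi_{k+a-1}|=yz .
\]
Up to the factor $|\xi_0\cdots\xi_{k-1}|^\nu$, these $a$ steps contribute to \eqref{defB} the amount
\begin{equation}\label{block}
y^\nu\sum_{i=1}^a(i+z)^\nu u\Big(\frac{i-1+z}{i+z}\Big)=u(y)+y^\nu\big(u(z)-\Lambda_a(z)\big).
\end{equation}
Thus the orbit splits into blocks. They begin at the points $x_n$ with $\eta_n=0$, and there $|\xi_0\cdots\xi_{k-1}|=\beta_{n-1}$. If $\al>0$, then $\eta_n=1$ implies $a_n\le1/\al$, and the lemma follows.

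Let $\al=s=0$, so that the blocks begin at the even indices. Put $\psi(t)=t^\nu\log\frac t{t-1}$. There is a finite linear combination $g$ of the functions $t^{\nu-i}$, $i\ge0$ (with $\log t$ in place of $t^0$), such that $\psi_1(t)=\psi(t)-g(t)+g(t-1)$ is $O(|t|^{-2})$ at infinity. Then $\Psi(t)=g(t)-\sum_{i\ge1}\psi_1(t+i)$ is holomorphic for $\operatorname{Re}t>0$, is $O(|t|^\nu)$ at infinity, and satisfies $\Psi(t)-\Psi(t-1)=\psi(t)$. So \eqref{block} equals $y^\nu\Psi(1/y)-y^\nu\Psi(z)$. We take $U_n(t)=t^\nu\Psi(1/t)$ for even $n$, and $U_n(t)=-\Psi(t)=\psi(1+t)-\Psi(1+t)$ for odd $n$. The series converges absolutely almost everywhere, by the bound which follows.
\end{proof}

Let $\Phi=\sum_{n\ge0}\beta_{n-1}^\nu(1+u(x_n))$, extended by periodicity. The $\beta_n$ decay geometrically and $A$ preserves the Gauss measure, so $\Phi\in L^{1/\sigma}(0,1)$. Lemma \ref{lemred} and H\"older's inequality give, for every interval $T$,
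\begin{equation}\label{tail}
\sum_{k>n}\beta_{k-1}^\nu|U_k(x_k)|\le C\beta_n^\nu\,\Phi(1/x_n),\qquad
\Big(\frac1{|T|}\int_T\Phi^p\Big)^{1/p}\le C\big(1+|T|^{-\sigma}\big).
\end{equation}

Inside a block, after its first point, the fractional parts of the $\xi_k$ exceed $\al$. Hence $b\in(0,1)$ is a break point exactly when $b_k=\al$ and $\eta_k(b)=0$ for some $k$. We call the least such $k$ its {\em order}; then $\hq(b)=1/\beta_{k-1}(b)\in[q_k,2q_k]$. We use this as the definition when $\al\in(0,1)$ is rational. For $\al\in\{0,1\}$ there are no break points. A cylinder of order $k$ contains at most one break point of order $k$. With \eqref{defeta}, this gives the two facts below.

\begin{itemize}
\item[(B1)] A cylinder of order $n$ contains at most $n$ break points of order $<n$. Their orders are distinct, and $\eta_0,\dots,\eta_n$ are constant on the intervals which they delimit.
\item[(B2)] The interval $(0,1)$ contains $O(Q^2)$ break points of height at most $Q$.
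\end{itemize}

\begin{lem}\label{lemdisc}
Let $x$ lie in the closure of a cylinder of order $k$, with $d_k=|x-p_k/q_k|>0$. On the complex disc $|y-x|\le d_k/4$ we have $y_k\in\Sigma$ and $|\beta_{k-1}(y)|\asymp1/q_k$. For $U\in\mathcal U$, the function $\beta_{k-1}^\nu U(y_k)$ is holomorphic there and bounded by $Cq_k^{-\nu}(q_k^2d_k)^{-\sigma}$. The constants do not depend on $x$ or $k$.
\end{lem}

\begin{proof}
Since $d_k\le d_{k-1}$ for $k\ge1$, both $\beta_k(y)/\beta_k(x)$ and $\beta_{k-1}(y)/\beta_{k-1}(x)$ are within $1/4$ of $1$. So $y_k/x_k$ has modulus in $[3/5,5/3]$ and argument less than $\pi/4$ in absolute value. Finally $x_k\asymp q_k^2d_k$ by \eqref{cf}.
\end{proof}

We shall combine this with Cauchy's estimate: a holomorphic function bounded by $M$ on the disc $|y-x|\le d$ differs there from its Taylor polynomial of degree $<N$ by at most $(N+1)M(|y-x|/d)^N$.

\subsection{Irregularity due to the rationals}

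\begin{prp}\label{prprat}
For every $x\in\R$, $h^p_F(x)\le\hr(x)$.
\end{prp}

\begin{proof}
Fix $\eps\in(0,1)$ and take $N\ge1+(\nu+2)/\eps$. Let $r\in(0,1]$ be a rational with denominator $q$, and let $\delta\le q^{-\eps}$ be small. Write $r=p_n/q_n$, using its expansion of odd length $n$. Then $n\le q$ and $n\le C\log(1/\delta)$. In the corresponding cylinder we use the coordinate $v=q^2(r-y)$. With $\lambda=q_{n-1}/q\le1$,
\[
\beta_n=v/q,\qquad \beta_{n-1}=(1-\lambda v)/q,\qquad 1/y_n=1/v-\lambda .
\]
By (B1) there is an interval $T\subset(0,\delta)$ of length $\delta/(n+1)$ such that $U_0,\dots,U_n$ do not change for $v\in T$. On $T$ we split the series \eqref{series} for $q^\nu F$ into three parts.

For $k<n$ we have $|r-p_k/q_k|\ge1/(qq_k)$. By Lemma \ref{lemdisc} at the point $r$, the sum of these terms is holomorphic and $O(q^{\nu+2})$ for $|v|\le1/4$. It is therefore a polynomial of degree $<N$ plus $O(q^{\nu+2}\delta^N)=O(\delta)$.

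The term $k=n$ is $(1-\lambda v)^\nu U_n(v/(1-\lambda v))$. As $n$ is odd, it equals $u(v)$ plus a constant plus $O(\delta^{1-\sigma})$.

By \eqref{tail}, the integral over $T$ of the absolute value of the remaining terms is at most
\[
C\int_0^\delta v^\nu\Phi(1/v-\lambda)\,dv=C\int_{1/\delta}^\infty\Phi(t-\lambda)\,t^{-\nu-2}\,dt\le C\delta^{1+\nu}.
\]

On $(0,\delta)$ the derivative $u^{(N)}$ has constant sign and modulus at least $c\,\delta^{-s-N}$. Integrating $u-P$ against the $N$-th derivative of a nonnegative bump function adapted to $T$, we get $\omega_1(u,T)\ge c\,\delta^{-s}(n+1)^{-N}$. The errors found above have mean $O(\delta^{1-\sigma}+n\delta^\nu)$ on $T$, which is negligible in comparison. So, for $\delta$ below a threshold independent of $r$,
\begin{equation}\label{lowrat}
\omega_1\big(F,(r-\delta/q^2,r)\big)\ge \frac{c\,q^{-\nu}\delta^{-s}}{\log^{N+1}(1/\delta)} .
\end{equation}

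If $x=r$, we let $\delta\to0$, and Lemma \ref{lemcamp} gives $h^p_F(x)\le-s$. If $x\in X$, let $t=2$ or $2<t<\tau(x)$. There are infinitely many $r$ with $|x-r|\le q^{-t}$. With $\delta=q^{2-t-\eps}$ and $\rho=2q^{-t}$, \eqref{lowrat} gives
\[
\omega_1(F,I_\rho)\ge c\,q^{-\nu+s(t-2)-\eps}/\log^{N+1}q .
\]
Hence $h^p_F(x)\le(\nu+2s+\eps)/t-s$. We let $\eps\to0$ and $t\to\tau(x)$.
\end{proof}

Since $F\le C\Phi$, \eqref{tail} shows that $h^p_F\ge-\sigma$ everywhere. Letting $\sigma\to s$ proves Theorem \ref{thmmain} at rational points. From now on $x\in X$.

\subsection{Pointwise regularity}

We first describe the jump at $\al$ itself. For $\al\in X$, let $\al_n=A^n\al$ and $Q_n=q_n(\al)$, and let $m\le\infty$ be the first $n$ with $\al_n<\al$. If $\al$ is not a periodic point of $A$, then $c_1=1$ and $c_{n+1}=-c_n1_{\{\al_n>\al\}}$, so that
\begin{equation}\label{cn}
c_n=(-1)^{n-1}\quad(1\le n\le m),\qquad c_n=0\quad(n>m).
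\end{equation}
Consequently, for every $\al\in X$, either finitely many $c_n$ are nonzero or $\al$ has bounded partial quotients. (The condition $m<\infty$ is the {\em matching} property of $\al$-continued fractions \cite{BCIT}. It is used in \cite{BCL} to compare the two sides of a rational $\al$.)

\begin{lem}\label{lemjet}
Let $\al\in X$. The series \eqref{defJ} converge for $i<\nu/2$. Uniformly in $r\ge1$ and $t\in\cyl_r(\al)$,
\[
\sum_{l=1}^rc_le_l(t)=\sum_{i<\nu/2}\frac{J_i}{i!}(t-\al)^i+O\big(|t-\al|^{\nu/2}+r\,\beta_r(\al)^\nu\big).
\]
\end{lem}

\begin{proof}
Suppose that $c_l=0$ for $l>l_0$. For $r\ge l_0$ the left side is a fixed function, bounded on $\cyl_{l_0}(\al)$ and analytic at $\al$, and we apply Taylor's formula. For $r<l_0$ the last error term absorbs everything.

Otherwise $\al$ has bounded partial quotients. By Lemma \ref{lemdisc} and the boundedness of $\Lambda_a$, we have $e_l=O(Q_l^{-\nu})$ both on $\cyl_l(\al)$ and on a disc of radius $\asymp Q_l^{-2}$ about $\al$. So $e_l^{(i)}(\al)=O(Q_l^{2i-\nu})$, which gives the convergence. Also, on $\cyl_l(\al)$, $e_l$ differs from its Taylor polynomial of degree $<\nu/2$ by $O(|t-\al|^{\nu/2})$. Since $|t-\al|\le Q_r^{-2}$, these $r$ errors add up to $O(rQ_r^{-\nu})$. The terms $l>r$ of the series $J_i(t-\al)^i$ add up to $O(Q_r^{-\nu})$. Finally $Q_r^{-1}\asymp\beta_r(\al)$.
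\end{proof}

Let $\theta=0$ or $0<\theta<1/\tau(x)$. Then
\begin{equation}\label{dioph}
1/q\le C|x-a/q|^\theta\qquad\text{for all fractions }a/q .
\end{equation}
Put $\gamma=(\nu+2\sigma)\theta-\sigma$. We have $-1/p<\gamma\le\nu\theta\le\nu/2$, and $\gamma$ can be taken arbitrarily close to $\hr(x)$.

For small $\rho$, let $n$ be the largest integer such that $I_{4\rho}\subset\cyl_n(x)$. Then $d_k\ge4\rho$ for $k\le n$. One endpoint of $\cyl_{n+1}(x)$ lies in $I_{4\rho}$, and its denominator is at most $2q_{n+1}$. Hence
\begin{equation}\label{scale}
1\le n\le C\log(1/\rho),\qquad \beta_n(y)\asymp1/q_{n+1}\le C\rho^\theta\quad(y\in I_\rho).
\end{equation}
For a break point $b\in I_\rho$ of order $<n$, let
\[
\Delta_b=\sum_{l=1}^n\big(\eta_l(b^+)-\eta_l(b^-)\big)e_l .
\]

\begin{prp}\label{prpmodel}
For every open interval $I\subset I_\rho$ there is a polynomial $P$ of degree $<N$ such that
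\begin{equation}\label{model}
\Big\|F-P+\sum_b\Delta_b1_{(b,\infty)}\Big\|_{L^p(I)}\le Cn\rho^{\gamma+1/p},
\end{equation}
where $b$ runs over the break points in $I$ of order $<n$. If $j=\infty$, then $|\Delta_b|\le Cn\rho^\gamma$ on $I_\rho$. If $j<\infty$, put $\kappa=\min(j+1,\nu/2)>j$ and $\hq=\hq(b)$. Then, on $I_\rho$, we have $\hq^2|y-b|\le4$ and
\begin{equation}\label{germ}
\Delta_b(y)=\pm\frac{J_j}{j!}\,\hq^{2j-\nu}(y-b)^j+O\big(\hq^{2\kappa-\nu}|y-b|^\kappa+n\rho^\gamma\big).
\end{equation}
\end{prp}

\begin{proof}
On $I_\rho$ the map $y\mapsto1/y_n$ has derivative $\pm\beta_n^{-2}$, of modulus $\asymp q_{n+1}^2$. By \eqref{tail} and \eqref{scale}, the $L^p$ mean on $I_\rho$ of the sum of the terms $k>n$ of \eqref{series} is at most
\[
Cq_{n+1}^{-\nu}\big(1+(\rho q_{n+1}^2)^{-\sigma}\big)\le C\rho^\gamma .
\]
For $k\le n$, let $U_k^*$ be the value of $U_k$ near the left end of $I$. By (B1), the sum of the terms $k\le n$ is, almost everywhere on $I$,
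\[
\sum_{k\le n}\beta_{k-1}^\nu U^*_k(y_k)-\sum_b\Delta_b1_{(b,\infty)} .
\]
By Lemma \ref{lemdisc} and \eqref{dioph}, $\beta_{k-1}^\nu U_k^*(y_k)=O(d_k^\gamma)$ for $|y-x|\le d_k/4$. On $I_\rho$ this function is thus a polynomial of degree $<N$ plus $O(d_k^\gamma(\rho/d_k)^N)=O(\rho^\gamma)$. This proves \eqref{model}.

Let $b$ have order $k<n$. Only indices $l>k$ with $a_l\le1/\al$ occur in $\Delta_b$, so $|\Delta_b|\le C\hq^{-\nu}$. If $\al$ is rational, then $b$ is a rational with denominator $O(\hq)$, and \eqref{dioph} gives $|\Delta_b|\le C\rho^{\nu\theta}\le C\rho^\gamma$.

Let $\al$ be irrational. Near $b$ we have $\eta_k=0$, hence $\eta_{k+l}(y)=\eta_l(y_k)$. Therefore
\[
\Delta_b(y)=(-1)^k\beta_{k-1}(y)^\nu\sum_{l=1}^{n-k}c_le_l(y_k),\qquad y_k\in\cyl_{n-k}(\al).
\]
Since $y$ and $b$ lie in the same cylinder of order $k$, we have $\hq^2|y-b|\le4$. By \eqref{cf}, $\hq\beta_{k-1}(y)$ lies in $[1/2,2]$ and equals $1+O(\hq^2|y-b|)$, and
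\[
y_k-\al=(-1)^k\,\hq\,(y-b)/\beta_{k-1}(y).
\]
Moreover $\beta_{n-k}(\al)/\hq=\beta_n(b)\le C\rho^\theta$. Lemma \ref{lemjet} now gives \eqref{germ} if $j<\infty$, and $|\Delta_b|\le C(\rho^{\nu/2}+n\rho^{\nu\theta})$ if $j=\infty$.
\end{proof}

The lower bound in Theorem \ref{thmmain} follows. If $j=\infty$, then $\omega_p(F,I_\rho)\le Cn^2\rho^\gamma$. If $j<\infty$, let $\theta'=0$ or $0<\theta'<1/\tau_\al(x)$. Every break point $b\in I_\rho$ satisfies $1/\hq(b)\le C\rho^{\theta'}$, so
\[
\omega_p(F,I_\rho)\le Cn^2\rho^\gamma+Cn\rho^{j+(\nu-2j)\theta'} .
\]
In both cases \eqref{scale} and Lemma \ref{lemcamp} give $h^p_F(x)\ge\min(\hr(x),\hb(x))$.

\subsection{Irregularity due to the break points}

The next statement completes the proof of Theorem \ref{thmmain}.

\begin{prp}
If $\hb(x)<\hr(x)$, then $h^p_F(x)\le\hb(x)$.
\end{prp}

\begin{proof}
The assumption forces $j<\infty$ and $\tau_\al(x)>2$. Let $t\in(2,\tau_\al(x))$ be such that $K=j+(\nu-2j)/t<\hr(x)$, and choose $\sigma,\theta$ with $K<\gamma$. As $\nu/t\le K<\nu\theta$, we have $1/t<\theta$. It suffices to prove that $h^p_F(x)\le K$.

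By Definition \ref{dfbreak} and (B2), there are arbitrarily small $\rho$ such that $I_{\rho/2}$ contains a break point $b^*$ with $\hq(b^*)\le\rho^{-1/t}$. We let $\rho\to0$ through such values. The order of $b^*$ is less than $n$: otherwise $1/\hq(b^*)\le\beta_n(b^*)/\al\le C\rho^\theta$, which is impossible for small $\rho$.

Let $\rho'=\rho/(2n)$. If there is a break point of smaller order at distance less than $\rho'$ from $b^*$, we move to it, and we repeat. After fewer than $n$ moves we reach a break point $b$, of order $k<n$, such that $I=(b-\rho',b+\rho')$ is contained in $I_\rho$ and has no break point of order $<k$. Its height satisfies $\hq\le2\rho^{-1/t}$, so $\rho\hq^2\to0$.

Let $b'\ne b$ be a break point in $I$, of order $k'<n$. Then $k'>k$, and $\eta_k=0$ on $I$ by (B1). So $A^kb'$ is a break point, different from $\al$, at distance $O(\rho\hq^2)$ from $\al$. By (B2) its height tends to infinity, uniformly in $b'$, and hence so does $\hq(b')/\hq$. The orders $k'$ are distinct and $\hq(b')\asymp q_{k'}$ grows geometrically. As $2j<\nu$, it follows that
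\[
\sum_{b'}\hq(b')^{2j-\nu}=o(\hq^{2j-\nu}).
\]
By Proposition \ref{prpmodel}, $F$ is equal on $I$ to a polynomial of degree $<N$, plus
\[
\pm\frac{J_j}{j!}\,\hq^{2j-\nu}(y-b)^j1_{(b,\infty)}(y),
\]
plus an error whose absolute value has mean $o(\hq^{2j-\nu}\rho'^j)+O(n^3\rho^\gamma)$. By scaling, $\omega_1\big((y-b)^j1_{(b,\infty)},I\big)=c\rho'^j$ with $c>0$. Since $\hq^{2j-\nu}\rho'^j\ge c\,n^{-j}\rho^K$ and $K<\gamma$, we obtain
\[
\omega_1(F,I_\rho)\ge\frac1{2n}\,\omega_1(F,I)\ge c\,n^{-j-1}\rho^K .
\]
Lemma \ref{lemcamp} gives $h^p_F(x)\le K$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corspec}]
Let $\tau^*=\max(\tau,\tau_\al)$ if $j<\infty$, and $\tau^*=\tau$ otherwise. For $t\ge2$ and $j<\infty$ we have $j+(\nu-2j)/t\ge\nu/t\ge(\nu+2s)/t-s$. So Theorem \ref{thmmain} gives
\[
\frac{\nu+2s}{\tau^*}-s\le h^p_F\le\frac{\nu+2s}{\tau}-s .
\]
Let $H\in[-s,\nu/2]$ and $t=(\nu+2s)/(H+s)$. The set $\{h^p_F=H\}$ contains $\{\tau\ge t\}\setminus\{\tau^*>t\}$ and is contained in $\{\tau^*\ge t\}$. By (B2) and the natural covering, $\dim\{\tau^*\ge t'\}\le2/t'$ for all $t'\ge2$. This gives the upper bound and the almost everywhere value. It also shows that $\{\tau^*>t\}$ has zero Hausdorff measure of dimension $2/t$ when $t<\infty$. By Jarn\'ik's theorem \cite{Ja2} (see also \cite{BV}), $\{\tau\ge t\}$ has positive measure of that dimension in every interval. This gives the lower bound. For $t=\infty$ the level set contains $\Q$.
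\end{proof}

\section{Points governed by the break points}\label{sec:size}

We now check that the term $\hb$ is present for most $\al$, and that it matters on a large set.

\begin{prp}
Fix $\nu$ and $s$. Then $j=0$ for all but countably many of the $\al\in X$ with unbounded partial quotients.
\end{prp}

\begin{proof}
For such $\al$ we have $m<\infty$, and $J_0=\sum_{l\le m}(-1)^{l-1}e_l(\al)$ by \eqref{cn}. On a given cylinder of order $m$ this sum is an analytic function. It is not identically zero. Indeed, the terms $l<m$ are analytic at the endpoint $p_m/q_m$ by Lemma \ref{lemdisc}, while $e_m$ is not, because $\Lambda_a'$ is unbounded near $0$. So it has countably many zeros.
\end{proof}

{\bf Remark:} Positive values of $j$ also occur. Let $s=0$, and let $\al\in(\frac12,\frac{\sqrt5-1}2)$ be transcendental. Then $m=2$ and, with $w=A^2\al$,
\[
(2+w)^\nu(e_2-e_1)(\al)=\big((2+w)^\nu-(1+w)^\nu\big)\log(1+w)+\big((1+w)^\nu-1\big)\log w .
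\]
For $\nu=3$ the right side is strictly convex on $(0,1)$, tends to $0$ with slope $-\infty$ at $0$, and is positive at $1/2$. So it has a simple zero in $(0,1/2)$. This zero persists for $\nu$ near $3$ and is not constant in $\nu$. Whenever it is transcendental, it gives a parameter with $j=1$.

\begin{prp}\label{prpdim}
Assume that $j<\infty$, and that $\tau(\al)=2$ or $\nu>4j+2s$. Then $\dim\{x:\hb(x)<\hr(x)\}=1$.
\end{prp}

\begin{proof}
Fix an integer $M>1/\al$ and a small $\eps>0$. Let $K_M$ be the set of $y\in X$ whose partial quotients are at most $M$. By a theorem of Jarn\'ik \cite{Ja1}, $\dim K_M\to1$ as $M\to\infty$. Choose $m_1<m_2<\cdots$ such that the integers $n_i=\lceil\eps^{-1}\log Q_{m_i}\rceil$ satisfy $n_{i+1}\ge2n_i>0$. For $y\in K_M$, define $x=x(y)$ by inserting, for each $i$, the word
\[
M,\ a_1(\al),\dots,a_{m_i}(\al)
\]
after the $n_i$-th partial quotient of $y$.

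The denominator of a concatenation of two words lies between the product of their denominators and twice this product. Let $\tilde q_n$ be the denominator of the initial word of $x$ which precedes the digit $a_{n+1}(y)$. Then
\[
q_n(y)\le\tilde q_n\le q_n(y)\prod_{n_i\le n}8Me^{\eps n_i}\le Cq_n(y)e^{3\eps n}\le Cq_n(y)^{1+9\eps}.
\]
Suppose that $y,y'\in K_M$ first differ at the digit $n+1$. Then $|y-y'|\le q_n(y)^{-2}$. In $x(y)$ and $x(y')$, the first differing digits and the digits just after them are at most $M$, so $|x(y)-x(y')|\ge c\,\tilde q_n^{-2}$. The inverse of $y\mapsto x(y)$ is therefore H\"older of exponent $1/(1+9\eps)$, and the set of the $x(y)$ has dimension at least $\dim K_M/(1+9\eps)$.

Let $N_i$ be the position in $x$ of the first digit of the $i$-th inserted word, and let $\ell=\limsup_i\log Q_{m_i}/\log q_{N_i}(x)$. The bounds above give $0<\ell\le3\eps$. Consider the point $b\in\cyl_{N_i}(x)$ with $b_{N_i}=\al$. Since $b_{N_i-1}<1/M<\al$, we have $\eta_{N_i}(b)=0$. So $b$ is a break point of height at most $2q_{N_i}(x)$, and $|x-b|\le(q_{N_i}(x)Q_{m_i})^{-2}$. Hence $\tau_\al(x)\ge2+2\ell$, and
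\[
\hb(x)\le\frac\nu2-\frac{(\nu-2j)\ell}{2+2\ell}.
\]

Recall that $\tau=2+\limsup\log a_{n+1}/\log q_n$. If $\tau(\al)=2$, this gives $\tau(x)=2$ and $\hr(x)=\nu/2$. In general the digits of the $i$-th word are at most $\max(M,Q_{m_i})$, so $\tau(x)\le2+\ell$ and
\[
\hr(x)\ge\frac\nu2-\frac{(\nu+2s)\ell}{4+2\ell}.
\]
Under either assumption, $\hb(x)<\hr(x)$ when $\eps$ is small. We let $\eps\to0$ and $M\to\infty$.
\end{proof}

\section{The case of the functions $B_\al$}\label{sec:class}

Here $\nu=1$ and $s=0$, so $j$ is $0$ or $\infty$. Corollary \ref{corclass} follows from Theorem \ref{thmmain}, Proposition \ref{prpdim} and the following lemma.

\begin{lem}\label{lemzero}
For $\al\in X$, one has $J_0=0$ if and only if $\al\in\{\al_*,\al^*\}$.
\end{lem}

\subsection{An alternating series}

Write $\Lambda(a+z)=\Lambda_a(z)$. Summation by parts in \eqref{defL} gives
\[
\Lambda(a+z)=z\log z+\sum_{i=1}^{a-1}\log(i+z)\qquad(0\le z\le1).
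\]
Thus $\Lambda$ is continuous on $[1,\infty)$ and convex on each $[a,a+1]$. It satisfies $\Lambda(t+1)=\Lambda(t)+\log t$ and $\Lambda(a)=\log(a-1)!$. The function
\[
\varphi(z)=\Lambda(2+z)=z\log z+\log(1+z)
\]
is strictly convex, with $\varphi(0)=0$ and $\varphi(\sqrt2-1)<0<\varphi(1/2)$. Its only zero in $(0,1)$ is $z_0$. Since $\varphi(z)\ge z\log(2z)>-0.19$,
\begin{equation}\label{minL}
\Lambda(a+z)\ge\log(a-1)!-0.19\qquad(a\ge2).
\end{equation}

Let $\chi_n=1_{\{x_n\ge\al\}}$, and consider the uniformly convergent series
\[
E=\sum_{n\ge1}\eta_ne_n,\qquad V=\sum_{n\ge1}(-1)^{n-1}\chi_0\cdots\chi_{n-1}\,e_n .
\]
By induction, $\eta_n(x)-\eta_{n-1}(Ax)=(-1)^{n-1}\chi_0\cdots\chi_{n-1}$. Hence
\begin{equation}\label{funeq}
E(x)=V(x)+xE(Ax),\qquad V(x)=1_{\{x\ge\al\}}\,x\big(\Lambda(1/x)-V(Ax)\big).
\end{equation}

We claim that $J_0$ is a positive multiple of $V(\al)$. If $\al$ is not periodic, then $J_0=V(\al)$ by \eqref{cn}. Suppose that $\al$ has least period $r$, and let $\lambda=\beta_{r-1}(\al)<1$. Write $[f](x)=f(x^+)-f(x^-)$, so that $J_0=[E](\al)$. By \eqref{funeq}, $[E](x)=[V](x)-x[E](Ax)$. Also $[V](x)$ equals $0$, $V(\al^+)$ or $x[V](Ax)$ according as $x<\al$, $x=\al$ or $x>\al$. So, for $1\le i<r$, the product $\beta_{i-1}(\al)[V](\al_i)$ is $\lambda V(\al^+)$ if $\al_i,\dots,\al_{r-1}$ all exceed $\al$, and $0$ otherwise. Summing over a period,
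\[
\big(1-(-1)^r\lambda\big)J_0=(1+\epsilon\lambda)V(\al^+),\qquad \epsilon\in\{-1,0,1\}.
\]
Finally $V(\al^+)=V(\al)$, unless $m=\infty$ and $r$ is odd. In that case the series for $V(\al^+)$ stops after $r$ terms, and $V(\al^+)=(1+\lambda)V(\al)$. The claim is proved.

\subsection{Proof of Lemma \ref{lemzero}}

We write $z,w,v$ for $\al_1,\al_2,\al_3$, and use \eqref{funeq} throughout. Let
\[
f(t)=t\varphi(1/t)=t\log(1+1/t)-\log t,\qquad\text{so that}\quad 0<f''(t)<t^{-2}.
\]

{\em Case $\al>1/2$.} Let $g=(\sqrt5-1)/2$. If $\al>g$, then $V(\al)=\al z\log z<0$. At $\al=g$ this value is divided by $1+g$. If $\al<g$, then $w<\al<z=1/(1+w)$, and
\[
V(\al)=\al(z\log z-zw\log w)=-\al z\varphi(w).
\]
This vanishes exactly when $w=z_0$, that is, when $\al=\al^*$.

\smallskip
{\em Case $2/5<\al<1/2$.} If $\al>\sqrt2-1$, then $z<\sqrt2-1$ and $V(\al)=\al\varphi(z)<0$. At $\al=\sqrt2-1$ this value is divided by $1+\al$. If $\al<\sqrt2-1$, then $w<\al<z=1/(2+w)$, and
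\[
V(\al)=\al z\big(f(2+w)-\varphi(w)\big).
\]
The last factor is strictly concave on $[0,1/2]$, since $\varphi''>1$ there. It equals $\log(9/8)>0$ at $0$, and $\sqrt2\,\varphi(\sqrt2-1)<0$ at $\sqrt2-1$. Its only zero is $w_0$, which gives $\al=\al_*$.

\smallskip
It remains to show that $V(\al)>0$ for $\al<2/5$. Let $a=\lfloor1/\al\rfloor\ge2$ and $W=\sup_X|V|$. At a point $y\in X$ with $y\ge\al$, one of the following holds.
\begin{itemize}
\item[(i)] $y<1/2$, and $V(y)=(\Lambda(t)-V(\{t\}))/t$ with $t=1/y\in(2,1/\al]$.
\item[(ii)] $y>1/2$, $Ay\ge\al$, and $V(y)=-(\Lambda(t)-V(\{t\}))/t$ with $t=1/(1-y)\in(2,1+1/\al]$.
\item[(iii)] $y>1/2$, $Ay<\al$, and $V(y)=y\,Ay\log Ay\in[-1/e,0]$.
\end{itemize}
For (ii) we applied \eqref{funeq} twice, with $Ay=1/(t-1)$. Put $W_a=\frac{\log(a+1)!}{a+1}>1/e$. By convexity between integers and \eqref{minL}, $|\Lambda(t)|\le W_a(t-1)$ on $[2,a+2]$. So $|V(y)|\le W_a+(W-W_a)/t$ in (i) and (ii), which forces $W\le W_a$.

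\smallskip
{\em Case $\al<1/3$.} Let $L=\Lambda(1/\al)$. For $a\ge3$ we have $W_a+0.57<2\log(a-1)!$. For $a=3$ this holds because $W_3<0.8$, and for $a\ge4$ because $W_a\le\log(a+1)$. By \eqref{minL}, $W+0.19<2L$. Hence $V(y)<L$ in (ii) and (iii). In (i) we need $\Lambda(t)+W<tL$. This holds at $t=2$. It holds on $[3,1/\al]$, where $\Lambda(t)\le\max(\Lambda(a),L)\le L+0.19$. It then holds on $[2,3]$ by convexity. Thus $V<L$ everywhere, and $V(\al)=\al(L-V(z))>0$.

\smallskip
{\em Case $1/3<\al<2/5$.} Here $W\le W_2<0.6$ and $z=1/(1+w)$, so
\[
V(\al)=\al z\big(f(1+w)-w\log w+V(w)\big).
\]
The tangent to $f$ at $2$ gives $f(1+w)\ge0.117+0.427(1-w)$. If $w<\al$, then $V(w)=0$ and we are done. If $\al\le w<1/2$, then $f(1+w)-w\log w\ge0.33+0.34>W$. If $w>1/2$, then $w=1/(1+v)$, and
\[
V(\al)\ge\al zw\big(G(v)-V(v)\big),\qquad G(v)=0.117+0.544\,v+\varphi(v).
\]
From $\varphi(v)\ge v\log(2v)$ we get $G\ge0.117-e^{-1.544}/2>0$, which settles the case $v<\al$. The function $G$ increases on $[1/3,1]$, with $G(1/3)>0.21$ and $G(3/5)>0.6$. This settles the case $v>3/5$.

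Finally let $\al\le v<3/5$. Then $z=(1+v)/(2+v)<8/13$. For $\al\le y<8/13$, case (iii) does not occur, and in (i) and (ii) we have $2<t<2+8/13$. Since $|\varphi|\le0.19$ on $[0,8/13]$, the supremum $W'$ of $|V|$ on $(0,8/13)$ satisfies $W'\le(0.19+W')/2$. So $|V(v)|\le0.19<G(v)$, and $V(\al)>0$. \hfill$\square$

\section{Concluding remarks}\label{sec:conclu}

For $\al=1$ there are no break points, and the proofs of Propositions \ref{prprat} and \ref{prpmodel} are unchanged if $U_n$ is multiplied by $(-1)^n$. The Wilton function $\sum(-1)^n\beta_{n-1}\log(1/x_n)$ therefore has $p$-exponent $1/\tau(x)$ at every point.

The $\al$-Wilton functions of \cite{LMPS,BCL} with irrational $\al$ are not covered by Theorem \ref{thmmain}. Crossing a break point may then change the sign of the whole tail of the series. The analogue of \eqref{defJ} can have infinitely many terms, and can diverge, when $\al$ is a Liouville number, so Lemma \ref{lemjet} has no direct counterpart.

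Our estimates lose powers of $\log(1/\rho)$ through the number of break points. This has no effect on the exponents, but it leaves open the exact modulus of continuity of $B_{\al,\nu,s}$ at a given point.

\begin{thebibliography}{99}

\bibitem{BCL} A. Bakhtawar, C. Carminati and S. B. Lee, {\em Regularity properties of the $\al$-Wilton functions}, arXiv:2409.20401.

\bibitem{BCM} A. Bakhtawar, C. Carminati and S. Marmi, {\em Global and local minima of $\al$-Brjuno functions}, Monatsh. Math. 207 (2025), 197--230.

\bibitem{BM} M. Balazard and B. Martin, {\em Comportement local moyen de la fonction de Brjuno}, Fund. Math. 218 (2012), 193--224.

\bibitem{BV} V. Beresnevich and S. Velani, {\em A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures}, Ann. of Math. 164 (2006), 971--992.

\bibitem{BCIT} C. Bonanno, C. Carminati, S. Isola and G. Tiozzo, {\em Dynamics of continued fractions and kneading sequences of unimodal maps}, arXiv:1012.2131.

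\bibitem{CZ} A. P. Calder\'on and A. Zygmund, {\em Local properties of solutions of elliptic partial differential equations}, Studia Math. 20 (1961), 171--225.

\bibitem{Ca} S. Campanato, {\em Propriet\`a di una famiglia di spazi funzionali}, Ann. Scuola Norm. Sup. Pisa 18 (1964), 137--160.

\bibitem{JM} S. Jaffard and B. Martin, {\em Multifractal analysis of the Brjuno function}, Invent. Math. 212 (2018), 109--132.

\bibitem{Ja1} V. Jarn\'ik, {\em Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. 36 (1928--29), 91--106.

\bibitem{Ja2} V. Jarn\'ik, {\em \"Uber die simultanen diophantischen Approximationen}, Math. Z. 33 (1931), 505--543.

\bibitem{LR} N. Langeveld and D. Ralston, {\em A renormalization scheme for semi-regular continued fractions}, arXiv:2302.00945.

\bibitem{LM} S. B. Lee and S. Marmi, {\em The Brjuno functions of the by-excess, odd, even and odd-odd continued fractions and their regularity properties}, arXiv:2111.13553.

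\bibitem{LMPS} S. B. Lee, S. Marmi, I. Petrykiewicz and T. I. Schindler, {\em Regularity properties of $k$-Brjuno and Wilton functions}, arXiv:2106.07298.

\bibitem{LMNN} L. Luzzi, S. Marmi, H. Nakada and R. Natsui, {\em Generalized Brjuno functions associated to $\al$-continued fractions}, J. Approx. Theory 162 (2010), 24--41.

\bibitem{MMY} S. Marmi, P. Moussa and J.-C. Yoccoz, {\em The Brjuno functions and their regularity properties}, Comm. Math. Phys. 186 (1997), 265--293.

\bibitem{MS} S. Marmi and D. Smania, {\em Brjuno-like functions for nonlinear expanding maps: fractional derivatives and regularity dichotomies}, arXiv:2601.15105.

\bibitem{Na} H. Nakada, {\em Metrical theory for a class of continued fraction transformations and their natural extensions}, Tokyo J. Math. 4 (1981), 399--426.

\bibitem{Yo} J.-C. Yoccoz, {\em Th\'eor\`eme de Siegel, nombres de Bruno et polyn\^omes quadratiques}, Ast\'erisque 231 (1995), 3--88.

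\end{thebibliography}

\end{document}
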